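\documentclass[11pt,a4paper]{article}
\usepackage[utf8]{inputenc}
\usepackage{amsfonts,amsmath,amssymb,theorem}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{proposition}{Proposition}
\newtheorem{lemma}{Lemma}
{\theorembodyfont{\rmfamily} \newtheorem{remark}{Remark}}

\newcommand{\N}{\mathbb{N}}
\newcommand{\Var}{\operatorname{Var}}
\newcommand{\pf}{\noindent{\bf Proof} }
\newcommand{\qed}{\hfill$\Box$\medskip}

\title{A memory horizon for $\Lambda$-coalescents with neutral mutations}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
Lager{\aa}s \cite{Lageras} built a population for $\Lambda$-coalescents with neutral mutations by collecting litters into families. We ask how much of the history of the litters can be read from the present family frequencies. For the Bolthausen--Sznitman coalescent, and whenever $\Lambda([0,x])=cx+O(x^{1+\gamma})$ and $\Lambda(\{1\})=0$, there is a sharp horizon $T=(\log 2)/c$. The frequencies determine the age and size of every litter younger than $T$, while for $t>T$ the conditional law of the litters older than $t$ is equivalent to their unconditional law. The transition laws of the population are mutually equivalent exactly after time $T$. They converge in total variation, at a rate that we identify, although the coalescent stays infinite. We also decide when two such populations can be told apart, and show that for a generic $\Lambda$ the frequencies determine every litter ever born.
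\end{abstract}

\section{Introduction}

In a $\Lambda$-coalescent, the blocks of a partition of $\N=\{1,2,\dots\}$ merge at random as time passes. Whenever the restriction to $[n]=\{1,\dots,n\}$ has $b$ blocks, each set of $k\geq2$ of them is replaced by its union at rate
$$
\lambda_{b,k}=\int_{[0,1]}x^{k-2}(1-x)^{b-k}\Lambda(dx),
$$
where $\Lambda$ is a finite measure. These processes are due to Pitman \cite{Pitman99} and Sagitov \cite{Sagitov}. The choice $\Lambda=\delta_0$ gives Kingman's coalescent \cite{Kingman}, and Lebesgue measure gives that of Bolthausen and Sznitman \cite{BS}. The coalescent \emph{comes down from infinity} if it has finitely many blocks at all positive times. It has \emph{dust} if $\Lambda(\{0\})=0$ and $\int x^{-1}\Lambda(dx)<\infty$. The Bolthausen--Sznitman coalescent has neither property.

The corresponding population was constructed by Bertoin and Le Gall \cite{BLG}. At the points of a Poisson process, one individual has a \emph{litter} that replaces a fraction of the population. If each lineage also mutates at rate $\mu$, always to a new type, the population is divided into \emph{families} of identical type. Lager{\aa}s \cite{Lageras} gave a stationary version of this population in the case with dust. He showed that the litters, ordered by age, form a regenerative composition, and that this structure is lost when they are collected into families. Since only the families are observed, two questions arise. How much of the history of the litters survives in the family frequencies? And does the population forget its initial state, in the sense of total variation?

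For Kingman's coalescent, the frequencies have a density with respect to their equilibrium law at every positive time, and converge exponentially fast \cite{Griffiths,Ethier,EG}. Behind this lies the fact that only finitely many ancestors matter. For general $\Lambda$, the law of a sample satisfies M\"ohle's recursion \cite{Mohle06,DGP}, whose solutions lack the special structure of the Kingman case \cite{AMO}. Asymptotics for large samples are known in several regimes \cite{BG,FM,BBL}, and convergence to equilibrium with finitely many types is studied in \cite{BGHP,CV}. With finitely many types, data from a single time do not permit consistent inference of $\Lambda$ \cite{KJS}. We know of no earlier answer to either question for a coalescent without dust that stays infinite.

The main result of this paper answers both questions under the condition
\begin{equation}\tag{A}\label{A}
\Lambda(\{1\})=0,\qquad \Lambda([0,x])=cx+O(x^{1+\gamma})\quad\text{as }x\downarrow0,
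\end{equation}
for some $c>0$ and $\gamma\in(0,1)$. No density is assumed. Put $T=(\log2)/c$. \emph{The present frequencies determine, almost surely and exactly, the age and size of every litter younger than $T$. For $t>T$, they decide no nontrivial event concerning the litters older than $t$.} Moreover, the laws of the population at time $t$, for all initial states, are mutually equivalent if and only if $t>T$. Thus the population forgets its initial state, even though infinitely many ancestors have descendants at all times.

The value $\log2$ has a simple explanation. Let $c=1$. A sample of size $n$ has about $D_sn^{e^{-s}}$ ancestors at age $s$, and the jumps of the process $D$ record the litters. The number of families in the sample is therefore about $\mu\int D_sn^{e^{-s}}ds$. This is a Laplace transform in $\log n$, observed with an error of order at most $\sqrt n$, and it can be inverted as long as $e^{-s}>1/2$. The harder half of the result is that no other statistic sees further.

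The paper is arranged as follows. Section \ref{s:model} defines the population and recalls the results that we use. Section \ref{s:sample} estimates the number of ancestral lineages of a sample, and Section \ref{s:recover} recovers the young litters from it. Section \ref{s:freq} turns from the sample to the small frequencies of the whole population. In Section \ref{s:forget} this is used to show that the older past is forgotten, to find the rate of convergence, and to decide when two stationary laws are singular. Section \ref{s:other} treats measures with dust and generic measures.

\section{Litters and a population process}\label{s:model}

Throughout, $\Lambda$ is a nonzero finite measure on $[0,1)$ and $\mu>0$. We use the coalescent with freeze of Dong, Gnedin and Pitman \cite{DGP}. It starts from the singletons of $\N$, all \emph{active}. Active blocks merge at the rates $\lambda_{b,k}$. Each active block \emph{freezes} at rate $\mu$ and never changes afterwards. Time runs into the past and is called \emph{age}. Among the blocks that meet $[n]$ at age $s$, let $N_n(s)$ be the number of active ones and $F_n(s)$ the number of frozen ones. Write $w(s)$ and $v(s)$ for the ranked frequencies of the active and of the frozen blocks.

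The blocks of the final partition are the families. Their ranked frequencies $Z=(Z_i)$ take values in
$$
\nabla=\Big\{x:\ x_1\geq x_2\geq\dots\geq0,\ \textstyle\sum_ix_i\leq1\Big\},
$$
which is compact in the supremum norm. Let $\pi$ be the law of $Z$. In an \emph{$x$-paintbox}, the integers independently receive colour $i$ with probability $x_i$, and a colour of their own with probability $1-\sum x_i$. By Kingman's theory \cite{Kingman,Pitman06}, an exchangeable partition is a paintbox given its ranked frequencies, and the law of an $x$-paintbox restricted to $[n]$ is continuous in $x$.

Suppose that the population had frequencies $x$ at age $t$. Run the coalescent until age $t$, and unite its active blocks according to an independent $x$-paintbox. Let $P_t(x,\cdot)$ be the law of the resulting ranked frequencies. The Markov property and Kingman's theorem show that $(P_t)$ is a semigroup with invariant law $\pi$. It describes the ranked atoms of the population of \cite{Lageras}, without the assumption of dust, and for $\Lambda=\delta_0$ it is the diffusion of Ethier and Kurtz \cite{EK}. If $N_n(t)=o(n)$ almost surely, then the active individuals have total frequency $\sum_jw_j(t)$. In that case $P_t(x,\cdot)$ is the law of the decreasing rearrangement of
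\begin{equation}\label{coag}
v(t)\quad\text{together with}\quad\Big(\sum_{j\in B}w_j(t)\Big)_B,
\end{equation}
where $B$ runs through the blocks of an independent $x$-paintbox.

When $\Lambda(\{0\})=0$, put $\nu(dx)=x^{-2}\Lambda(dx)$ and let $\omega=\{(\tau_i,X_i)\}$ be a Poisson process on $(0,\infty)\times(0,1)$ with intensity $dt\otimes\nu(dx)$. Its points are the ages and sizes of the litters. We use the Poisson construction of \cite{Pitman99}. Each integer independently takes part in litter $i$ with probability $X_i$, and carries an exponential clock of rate $\mu$. At age $\tau_i$, the active blocks whose least elements take part are merged. An active block freezes when the clock of its least element rings. Given $\omega$, the process is still exchangeable and Markov. In particular, given $(\omega,Z)$ the families form a $Z$-paintbox. We write $E^\omega$ and $\Var^\omega$ for conditional mean and variance given $\omega$.

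Let $\omega_t$ consist of the litters younger than $t$, and $\omega^t$ of those older than $t$, with $t$ subtracted from their ages. The families can be constructed in two stages. First run the coalescent until age $t$. Then unite its active blocks according to the final partition of a second coalescent on $\N$, driven by $\omega^t$. If $Z^t$ denotes the final frequencies of the second coalescent, then
\begin{equation}\label{stages}
(\omega^t,Z^t)\overset{d}{=}(\omega,Z),\qquad P(Z\in\cdot\mid\omega^t,Z^t)=P_t(Z^t,\cdot).
\end{equation}

Multiplying $\Lambda$ and $\mu$ by the same constant only changes the unit of time. \emph{Whenever \eqref{A} is assumed, we therefore take $c=1$ and $T=\log2$, unless $c$ is mentioned.} The letters $C$ and $c'$ denote positive constants that may change from line to line.

We write $\|P-Q\|=\sup_A|P(A)-Q(A)|$ and $H^2(P,Q)=\int(\sqrt{dP}-\sqrt{dQ})^2$. For probability measures, $\|P-Q\|\leq H(P,Q)$, and $H^2$ is subadditive over products and does not increase under maps. The next two results are known, see \cite[Lemma 3.11]{Pitman06} and \cite{Brown,Takahashi,Leskela}.

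\begin{proposition}\label{p:diversity}
Let $0<a<1$. Suppose that the number of blocks of an exchangeable partition that meet $[n]$, divided by $n^a$, has an almost sure limit in $(0,\infty)$. Then its $j$th largest frequency is almost surely asymptotic to $Wj^{-1/a}$, for a random $W\in(0,\infty)$.
\end{proposition}

\begin{proposition}\label{p:poisson}
The laws of two Poisson processes with $\sigma$-finite intensities $\rho$ and $\rho'$ are mutually singular if and only if $H^2(\rho,\rho')=\infty$. The first is absolutely continuous with respect to the second if and only if $\rho\ll\rho'$ and $H^2(\rho,\rho')<\infty$.
\end{proposition}

We also need the Efron--Stein inequality \cite[Section 3.1]{BLM}: if $f$ is a function of independent variables and $f_i$ does not depend on the $i$th one, then $\Var f\leq\sum_iE(f-f_i)^2$. Let $B$ be binomial, and let $K$ be the number of blocks of an $x$-paintbox on $[n]$. Deleting one trial, or one individual, gives
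\begin{equation}\label{ES}
\Var (B-1)^+\leq E[B;B\geq2]\leq2E(B-1)^+,\qquad \Var K\leq EK.
\end{equation}

\section{Lineages in the sample}\label{s:sample}

In this section we assume \eqref{A}. Put $M_n(s)=E^\omega N_n(s)$. This is a function of $\mu$ and of the litters of age at most $s$, and the function does not depend on $\Lambda$.

\begin{lemma}\label{l:quenched}
Almost surely, for all $n$ and $s$,
$$
\Var^\omega N_n(s)\leq2n,\qquad E^\omega\Big(F_n(s)-\mu\int_0^sN_n(r)dr\Big)^2=E^\omega F_n(s)\leq n.
$$
The sequence $(M_n(s))_{n\geq0}$ is concave, starts at $0$, and has increments in $[0,1]$.
\end{lemma}
\pf The increment $M_{n+1}(s)-M_n(s)$ is the conditional probability that $n+1$ is in an active block that does not meet $[n]$. By exchangeability it decreases in $n$. Given $\omega$, the process $F_n$ counts freezings and has intensity $\mu N_n$, which gives the identity.

For the variance, suppose first that there are finitely many litters. Then $N_n(s)$ arises by finitely many steps $b\mapsto b-L$. Here $L$ is binomial, for the freezings between two litters, or $L=(B-1)^+$ with $B$ binomial, at a litter. In both cases $b\mapsto b-EL$ is $1$-Lipschitz, and $\Var L\leq2EL$ by \eqref{ES}. So each step increases the variance by at most twice the expected loss, and the total loss is at most $n$. In general $\sum_{\tau_i\leq s}X_i^2<\infty$, so only finitely many litters of age at most $s$ involve two members of $[n]$. Delete the litters smaller than $\varepsilon$ and let $\varepsilon\downarrow0$.\qed

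Let $\gamma_E$ be Euler's constant and $\kappa=\mu+\gamma_E-1$. Define
\begin{align*}
\xi_s&=\lim_{\varepsilon\downarrow0}\Big(\sum_{\tau_i\leq s,\ X_i>\varepsilon}\log(1-X_i)+s\log(1/\varepsilon)\Big),\\
\log D_s&=\int_0^se^{-(s-r)}(d\xi_r-\kappa\,dr).
\end{align*}
By \eqref{A} and integration by parts, $\int_{(\varepsilon,1)}x\nu(dx)-\log(1/\varepsilon)$ converges. Hence $\xi$ is a well defined L\'evy process. The process $D$ is positive and right-continuous with left limits, and $D_0=1$. Its only jumps are
\begin{equation}\label{jumps}
D_{\tau_i}=(1-X_i)D_{\tau_i-}.
\end{equation}

Without freezing, convergence in law of $N_n(s)/n^{e^{-s}}$ was proved by M\"ohle \cite{Mohle15} for the Bolthausen--Sznitman coalescent, and by M\"ohle and Vetter \cite{MV} for a larger class. We need a pathwise version with a power saving. For $0<d<1/2$, let $\Omega_d$ be the event that no litter of age at most $1$ is larger than $1-d$. Then $P(\Omega_d)\uparrow1$ as $d\downarrow0$.

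\begin{lemma}\label{l:OU}
Let $\eta=\gamma/36$. For each $d$ we have $E[\sup_{s\leq1}D_s;\Omega_d]<\infty$ and
\begin{equation}\label{L1}
E\Big[\sup_{s\leq1}\big|N_n(s)-D_sn^{e^{-s}}\big|;\Omega_d\Big]\leq C_d\,n^{1-\eta}.
\end{equation}
For each $s\leq1$, almost surely $N_n(s)\sim D_sn^{e^{-s}}$ as $n\to\infty$.
\end{lemma}
\pf Conditioning on $\Omega_d$ amounts to restricting $\Lambda$ to $(0,1-d]$, which preserves \eqref{A}. We assume that this has been done. Then $\xi$ has bounded jumps, so $\sup_{s\leq1}|\log D_s|$ has all exponential moments.

Suppose that $b\geq2$ lineages meet a litter of size $x$. With $B$ binomial$(b,x)$, the process $V=\log N_n-\xi$ jumps by $\log R$, where
$$
R=\frac{b-(B-1)^+}{b(1-x)}\geq\frac1b,\qquad ER=1+\frac{1-(1-x)^b}{b(1-x)}.
$$
Since $E(B-1)^+\leq\min(bx,b^2x^2)$, \eqref{ES} gives $E(R-1)^2\leq C\min(x^2,x/b)$. The $\nu$-integral of this bound is $O(b^{-1}\log b)$. Since $R\geq1/b$,
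$$
|\log R-(R-1)|+\log^2R\leq C(R-1)^2\log^2b.
$$
At a freezing, $V$ jumps by $\log(1-1/b)$. Thus, while $N_n=b\geq2$, the martingale part of $V$ has predictable variation at rate $O(b^{-1}\log^3b)=O(b^{-\gamma})$, and $V$ has drift
\begin{align*}
m(b)&=\lim_{\varepsilon\downarrow0}\Big(\int_{(\varepsilon,1)}E\log R\ \nu(dx)-\log(1/\varepsilon)\Big)+\mu b\log(1-1/b)\\
&=\lim_{\varepsilon\downarrow0}\Big(\int_{(\varepsilon,1)}g_b\,d\Lambda-\log(1/\varepsilon)\Big)-\mu+O(b^{-\gamma}),
\end{align*}
where $g_b(x)=(1-(1-x)^b)/(bx^2)$. The function $g_b$ is decreasing and at most $\min(x^{-1},b^{-1}x^{-2})$. By \eqref{A} and integration by parts, replacing $\Lambda$ by Lebesgue measure changes the last limit by $O(\int_0^1x^\gamma g_b(x)dx)=O(b^{-\gamma})$. For Lebesgue measure the limit is
$$
-\int_0^1\frac{bx-1+(1-x)^b}{bx^2}\,dx=-\sum_{k=2}^b\frac1k.
$$
Hence $m(b)=-\log b-\kappa+O(b^{-\gamma})$.

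Put $\Delta_s=\log N_n(s)-e^{-s}\log n-\log D_s$. Take $n\geq64$, and let $\zeta$ be the minimum of $1$ and the first age at which $N_n<n^{1/6}$. Up to age $\zeta$,
$$
d\Delta_s=-\Delta_s\,ds+O(n^{-\gamma/6})\,ds+d\mathcal{M}_s,\qquad\Delta_0=0,
$$
where $\mathcal M$ is a martingale with $\langle\mathcal M\rangle_\zeta\leq Cn^{-\gamma/6}$. Solving this linear equation and using Doob's inequality, we get $E\sup_{s\leq\zeta}\Delta_s^2\leq Cn^{-\gamma/6}$. If $\zeta<1$ and $|\Delta_\zeta|\leq1$, then $\log D_\zeta\leq1-\frac16\log n$, because $e^{-1}>1/3$. This has probability $O(1/n)$. Therefore
\begin{equation}\label{dev}
P\Big(\sup_{s\leq1}|\Delta_s|>n^{-2\eta}\Big)\leq Cn^{-2\eta}.
\end{equation}

Outside this event, the supremum in \eqref{L1} is at most $2n^{1-2\eta}$. On it, the supremum is at most $n(1+\sup_{s\leq1}D_s)$, and the Cauchy--Schwarz inequality gives \eqref{L1}. The last assertion follows from \eqref{dev}, the Borel--Cantelli lemma along $n=\lfloor j^{1/\eta}\rfloor$, and monotonicity in $n$, on letting $d\downarrow0$.\qed

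We record three consequences, for $0<s\leq1$. By Fatou's lemma and bounded convergence, almost surely
\begin{equation}\label{Mbounds}
\inf_{n\geq1}M_n(s)/n^{e^{-s}}>0,\qquad M_n(s)=o(n).
\end{equation}
Next,
\begin{equation}\label{nodust}
E[F_n(s)+N_n(s)]=\mu\int_0^sEN_n(r)dr+EN_n(s)=o(n),
\end{equation}
so the frequencies $v(s)$ and $w(s)$ together sum to one. Finally, unite all frozen blocks into one block and apply Proposition \ref{p:diversity}. This gives
\begin{equation}\label{power}
w_j(s)\sim W_s\,j^{-e^s}\quad\text{almost surely, with }0<W_s<\infty.
\end{equation}

\section{Recovering the young litters}\label{s:recover}

\begin{theorem}\label{t:recover}
There is a measurable map $\Psi$ on $\nabla$, depending neither on $\Lambda$ nor on $\mu$, such that under \eqref{A}
$$
\Psi(Z)=(\mu,\omega_T)\quad\text{almost surely}.
$$
The same holds if $Z$ is replaced by the present frequencies of a population started at age $T$ from any $x\in\nabla$.
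\end{theorem}
\pf Let $K_n$ be the number of families that meet $[n]$, and let
$$
\bar K_n=E[K_n\mid\omega,Z]=\sum_i\big(1-(1-Z_i)^n\big)+n\Big(1-\sum_iZ_i\Big).
$$
This is a function of $Z$, and $E^\omega(\bar K_n-K_n)^2\leq n$ by \eqref{ES}. Apart from this, we only use that $0\leq K_n-F_n(s)\leq N_n(s)$ for $s\leq T$. This holds in both cases of the theorem.

Take an integer $l$ so large that $h=T/l$ satisfies $\beta:=e^{-h}\geq1-\eta$. We find the litters in $l$ steps. Almost surely no age is a multiple of $h$. Let $\sigma\in\{0,h,\dots,T-h\}$. If $\sigma>0$, suppose that $\mu$ and $\omega_\sigma$ have been found, so that $M_n(s)$ is known for $s\leq\sigma$.

For $m\geq1$, let $n=n(m)$ be the least integer with $M_n(\sigma)\geq m$. By Lemma \ref{l:quenched}, $M_n(\sigma)\leq m+1$. By \eqref{Mbounds}, $n\leq C'm^{e^\sigma}$, where $C'$ denotes a finite constant that may depend on $\omega_\sigma$. Since $\sigma+h\leq\log2$,
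\begin{equation}\label{key}
\sqrt n\leq C'm^{\beta}.
\end{equation}
We can compute the numbers
$$
k_m=\bar K_n-\mu\int_0^\sigma M_n(s)ds.
$$
Let $D'$ be the process $D$ built from $\omega^\sigma$, and put $e_m=k_m-\mu\int_0^hD'_sm^{e^{-s}}ds$. With $b=N_n(\sigma)$,
\begin{align*}
e_m={}&(\bar K_n-K_n)+\Big(F_n(\sigma+h)-\mu\int_0^{\sigma+h}N_n(s)ds\Big)\\
&+\mu\int_0^\sigma\big(N_n(s)-M_n(s)\big)ds+\mu\int_0^hD'_s\big(b^{e^{-s}}-m^{e^{-s}}\big)ds\\
&+\mu\int_0^h\big(N_n(\sigma+s)-D'_sb^{e^{-s}}\big)ds+\big(K_n-F_n(\sigma+h)\big).
\end{align*}

Take the mean absolute value of each term, given $\omega_\sigma$, on the event that $\omega^\sigma$ belongs to $\Omega_d$. The first four terms contribute $O(\sqrt n)$ by Lemma \ref{l:quenched}. For the fourth we use $|b^{e^{-s}}-m^{e^{-s}}|\leq|b-m|$ and the independence of $D'$ from the process up to age $\sigma$. The sixth term lies between $0$ and $N_n(\sigma+h)$. By the Markov property at age $\sigma$ and Lemma \ref{l:OU}, the last two terms contribute at most
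$$
C\,E[b^{1-\eta}+b^\beta\mid\omega_\sigma]\leq Cm^\beta.
$$
With \eqref{key}, the total is at most $C'm^\beta$. Letting $d\downarrow0$, we conclude that almost surely $\sum_m|e_m|m^{-1-z}<\infty$ for every real $z>\beta$.

Put $g(a)=\mu D'_{\log(1/a)}/a$, so that $k_m=\int_\beta^1m^ag(a)da+e_m$. Riemann's zeta function differs from $1/(z-1)$ by an entire function. Hence, for $\operatorname{Re}z>1$,
$$
L(z):=\sum_mk_mm^{-1-z}=\int_\beta^1\frac{g(a)}{z-a}\,da+L_0(z),
$$
where $L_0$ is analytic for $\operatorname{Re}z>\beta$ and real on the real axis. So $L$ continues analytically to $\{\operatorname{Re}z>\beta,\ \operatorname{Im}z>0\}$. At every continuity point $a\in(\beta,1)$ of $g$, the imaginary part of $L(a+i\varepsilon)$ tends to $-g(a)$ times the constant $\int(1+u^2)^{-1}du$ as $\varepsilon\downarrow0$. By right-continuity we have found $\mu D'_s$ for all $s\in[0,h)$. Its value at $s=0$ is $\mu$, and by \eqref{jumps} its jumps give the litters with ages in $(\sigma,\sigma+h)$. This completes the step.

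The procedure consists of countably many measurable operations, and it uses neither $\Lambda$ nor prior knowledge of $\mu$. It is almost surely correct for all large $l$. Let $\Psi$ be the eventual value of its output, and a fixed value where the procedure fails or does not stabilize.\qed

For general $c$, the same map returns $\mu/c$ and the points $(c\tau_i,X_i)$ with $c\tau_i<\log2$.

\begin{theorem}\label{t:singular}
Assume \eqref{A}.
\begin{enumerate}
\item[(a)] If $t<T$, then $P_t(x,\cdot)\perp\pi$ for $\pi$-almost every $x$.
\item[(b)] If $t\leq T$, then the laws $P_t(x,\cdot)$ for $x=(0,0,\dots)$ and $x=(1,0,\dots)$ are mutually singular.
\end{enumerate}
\end{theorem}
\pf (a) By Theorem \ref{t:recover}, the configuration $(\omega^t)_{T-t}$ is almost surely equal to a function $\Phi_1(Z)$, and also to a function $\Phi_2(Z^t)$. By \eqref{stages}, for $\pi$-almost every $x$ the law $P_t(x,\cdot)$ is carried by $\{z:\Phi_1(z)=\Phi_2(x)\}$. Since $\nu$ is infinite, the law of $(\omega^t)_{T-t}$ has no atoms. So this set is $\pi$-null.

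(b) Total variation distances do not increase with $t$, so we may take $t=T$. We first show that $\Var^\omega N_n(s)=o(n)$ almost surely, for $0<s\leq T$. Put $r=s/2$ and $m=M_n(r)$, and let $f(b)$ be $M_b(r)$ computed from $\omega^r$, interpolated linearly. Since $f$ is concave and increasing with $f(0)=0$, we have $|f(b)-f(m)|\leq|b-m|f(m)/m$. Conditioning on $N_n(r)$ and using Lemma \ref{l:quenched} twice,
$$
\Var^\omega N_n(s)\leq2m+2n\big(f(m)/m\big)^2,
$$
which is $o(n)$ by \eqref{Mbounds}.

By Theorem \ref{t:recover},
$$
S_n=n^{-1/2}\Big(\bar K_n-\mu\int_0^TM_n(s)ds\Big)
$$
is the same function of the present frequencies for both initial states. The three differences $\bar K_n-K_n$, $F_n(T)-\mu\int_0^TN_n$ and $\int_0^T(N_n-M_n)$ are $o(\sqrt n)$ in probability. For the first two this follows from \eqref{ES}, Lemma \ref{l:quenched} and \eqref{nodust}. For the third it follows from the variance bound above and dominated convergence. Now $K_n-F_n(T)$ equals $N_n(T)\sim D_T\sqrt n$ for the first initial state, and is at most $1$ for the second. Along a subsequence, $S_n$ thus tends almost surely to $D_T>0$ in one case and to $0$ in the other.\qed

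\section{Small frequencies in the population}\label{s:freq}

To show that the older past is forgotten, we need two facts. A perturbation of the frequencies whose relative changes have a small sum of squares is hard to detect a moment later. And the young families lie so close together that inserting the old ones among them is such a perturbation.

Let $0<a<1$, and let $w_1\geq w_2\geq\dots$ be numbers with $w_j\sim Wj^{-1/a}$, where $0<W<\infty$. As $y\downarrow0$,
\begin{equation}\label{counts}
\#\{j:w_j>y\}\sim(W/y)^a,\quad\#\{j:y\leq w_j\leq2y\}\asymp y^{-a},\quad\sum_{w_j\leq y}w_j=O(y^{1-a}).
\end{equation}
For a probability vector $z$, let $I_1,I_2,\dots$ be independent with law $z$. Let $Q_z$ be the law of the sequence $y_i=\sum_{j:I_j=i}w_j$, $i\geq1$. A \emph{$p$-thinning} of a set keeps each element independently with probability $p$. We shall use the identity
\begin{equation}\label{factor}
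|1-\theta+\theta e^{iu}|^2=1-2\theta(1-\theta)(1-\cos u).
\end{equation}

\begin{lemma}\label{l:CM}
Let $z$ and $z^m$, $m\geq1$, be probability vectors, with $z_i>0$ for all $i$. If $\sum_i(z^m_i/z_i-1)^2\to0$, then $\|Q_{z^m}-Q_z\|\to0$.
\end{lemma}
\pf For $G\subseteq\N$, let $B(G,\theta)$ be the law of the sum of the $w_j$ over a $\theta$-thinning of $G$. Let $G$ be a $p$-thinning of $\N$, and let $\Theta$ be a compact interval in $(0,1)$. We claim that
\begin{equation}\label{fisher}
E\,H^2\big(B(G,\theta),B(G,\theta')\big)\leq C(\theta-\theta')^2,\qquad\theta,\theta'\in\Theta,
\end{equation}
with $C$ independent of $p\in(0,1]$.

The set $G\cap[1,1/p]$ has expected size at most $1$, and each of its Bernoulli variables contributes at most $C(\theta-\theta')^2$. So it suffices to treat $G'=G\cap(1/p,\infty)$. We may also replace $w_j$ by $\tilde w_j=p^{-1/a}w_j$, which is of order $(pj)^{-1/a}$. Put
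$$
S=\sum_{j\in G'}\tilde w_j,\qquad A(u)=\sum_{j\in G'}(1-\cos u\tilde w_j).
$$
The sum $S$ has independent, uniformly bounded terms and a bounded mean. So each of its moments is bounded uniformly in $p$. By \eqref{counts}, for $|u|$ above a constant there are at least $c'|u|^a/p$ indices with $1\leq|u|\tilde w_j\leq2$, and they all exceed $1/p$. Hence, for each $\varrho>0$ and uniformly in $p$,
\begin{equation}\label{decay}
Ee^{-\varrho A(u)}\leq Ce^{-c'|u|^a}.
\end{equation}

Let $\Theta'\subset(0,1)$ be a compact interval with $\Theta$ in its interior. Given $G'$, the characteristic function of the thinned sum is $\varphi_\theta(u)=\prod_{j\in G'}(1-\theta+\theta e^{iu\tilde w_j})$. The $\theta$-derivative of a factor has modulus at most $|u|\tilde w_j$. By \eqref{factor}, there is $\varrho>0$ such that
$$
|\partial_\theta^k\varphi_\theta(u)|\leq C(|u|S)^ke^{-\varrho A(u)},\qquad k=0,1,2,\quad\theta\in\Theta'.
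$$
Put $L=C\int(1+u^2S^2)e^{-\varrho A(u)}du$. By \eqref{decay} and the Cauchy--Schwarz inequality, $E[SL]\leq C$. By Fourier inversion, the thinned sum has a continuous density $f_\theta$ that vanishes outside $[0,S]$ and satisfies $f_\theta\leq L$ and $|\partial_\theta^2f_\theta|\leq L$.

We now use an observation of Glaeser \cite{Glaeser}. Let $\theta\in\Theta$, and let $\delta$ be the distance from $\Theta$ to the complement of $\Theta'$. For $|h|\leq\delta$,
$$
0\leq f_{\theta+h}\leq f_\theta+h\,\partial_\theta f_\theta+Lh^2/2.
$$
Taking $h=\pm\delta\sqrt{f_\theta/L}$ gives $|\partial_\theta f_\theta|\leq C\sqrt{Lf_\theta}$. (Where $f_\theta=0$, the derivative vanishes.) So $|\sqrt{f_\theta}-\sqrt{f_{\theta'}}|\leq C\sqrt L\,|\theta-\theta'|$. Squaring, integrating over $[0,S]$ and taking expectations proves \eqref{fisher}.

To finish, fix $\theta\in(1-z_1,1)$. For $i\geq2$ put $p_i=z_i/\theta$ and $\theta^m_i=\theta z^m_i/z_i$. Then $\sum_{i\geq2}p_i<1$, and $\theta_i^m\to\theta$ uniformly in $i$. Place each $j$ independently in a group $G_i$ with probability $p_i$, and otherwise in no group. Let each $j\in G_i$ have $I_j=i$ with probability $\theta$, and let all remaining indices have $I_j=1$. This produces $Q_z$. Using $\theta_i^m$ in place of $\theta$, with the same groups, produces $Q_{z^m}$. Given the groups, the $y_i$ with $i\geq2$ are independent, and they determine $y_1$. By \eqref{fisher}, for large $m$,
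$$
H^2(Q_z,Q_{z^m})\leq\sum_{i\geq2}E\,H^2\big(B(G_i,\theta),B(G_i,\theta^m_i)\big)\leq C\sum_{i\geq2}(z_i^m/z_i-1)^2.
$$
The right side tends to zero.\qed

We return to the population, under \eqref{A}. Let $J_k=((k+1)^{-2},k^{-2}]$.

\begin{lemma}\label{l:active}
Let $s>0$ and $0<\beta<2e^{-s}-1$. Almost surely, for all large $k$, at least $k^\beta$ of the frequencies $w_j(s)$ lie in $J_k$.
\end{lemma}
\pf Put $a=e^{-s/2}$ and $w=w(s/2)$, and let $w'$ be an independent copy of $w$. By the Markov property at age $s/2$, we may take the active frequencies at age $s$ to be $y_i=\sum_{j\in G_i}w_j$. Here each $j$ is independently placed in $G_i$ with probability $w_i'$, and otherwise in no group. Condition on $w$ and $w'$. By \eqref{power}, both satisfy \eqref{counts}.

Put $\ell=k^{-2}$ and $p=\ell^a$, and let $\mathcal I=\{i:p\leq w_i'\leq2p\}$. Then $|\mathcal I|\asymp p^{-a}=k^{2e^{-s}}$ and $\sum_{i\in\mathcal I}w_i'=O(p^{1-a})$. Fix $0<\rho<\min(1-a,1/2)$. Call $U\subset\N$ \emph{sparse} if $|U\cap[m]|\leq p^\rho m$ for all $m\geq p^{\rho-1}$. By Chernoff's bound, for large $k$ the set $\bigcup_{i\in\mathcal I}G_i$ fails to be sparse with probability at most
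$$
\sum_{m\geq p^{\rho-1}}2^{-p^\rho m}\leq Cp^{-\rho}\,2^{-p^{2\rho-1}},
$$
which is summable in $k$.

Let $U$ be sparse, let $q\in[p,3p]$, and let $Y$ be the sum of the $w_j/\ell$ over a $q$-thinning of $\N\setminus U$. We claim that, uniformly in $U$ and $q$ for large $k$,
\begin{equation}\label{local}
P(\ell Y\in J_k)\geq c'/k.
\end{equation}
It suffices to check this along an arbitrary sequence with $k\to\infty$ and $q/p\to\lambda\in[1,3]$. By \eqref{counts} and sparseness, the expected number of terms of $Y$ above $y$ tends to $\lambda(W/y)^a$. The expected sum of the terms below $y$ is at most $Cy^{1-a}$. Hence $Y$ converges in law to a one-sided $a$-stable variable without drift, whose density is continuous and positive on $(0,\infty)$.

For $|u|\geq1$, there are at least $c'|u|^a/p$ indices with $1\leq|u|w_j/\ell\leq2$, all of them below $C|u|^a/p$. The set $U$ contains only a fraction $O(p^\rho)$ of these. By \eqref{factor}, $|Ee^{iuY}|\leq e^{-c'|u|^a}$. So $Y$ has a density, and these densities converge uniformly. The interval $J_k/\ell$ has right endpoint $1$ and length asymptotic to $2/k$. This proves \eqref{local}.

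Now reveal the groups $G_i$, $i\in\mathcal I$, one at a time. Given the earlier ones, with union $U$, the next is a $q$-thinning of $\N\setminus U$, and $q\in[p,3p]$ for large $k$. Count a step as a success if $y_i\in J_k$ or if $U$ is not sparse. By \eqref{local}, the number of successes dominates a binomial variable with mean at least $c'k^{2e^{-s}-1}$. Chernoff's bound and the Borel--Cantelli lemma complete the proof.\qed

\begin{lemma}\label{l:frozen}
Let $t>0$ and $\beta<1$. Almost surely, for all large $k$, at least $k^\beta$ of the frequencies $v_i(t)$ lie in $J_k$.
\end{lemma}
\pf Choose $\beta'>\max(\beta,0)$ and $0<s_0\leq t$ with $\beta'<2e^{-s_0}-1$. Let $R_k$ count the blocks that freeze by age $s_0$ and have frequency in $J_k$. A block does not change when it freezes. The event that a given integer is the least element of an active block with upper density in $J_k$, just before age $s$, is predictable. So the compensator of this count at age $s_0$ is
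$$
A_k=\mu\int_0^{s_0}\#\{j:w_j(s)\in J_k\}\,ds.
$$
By Lemma \ref{l:active}, Fubini's theorem and Fatou's lemma, $\liminf A_k/k^{\beta'}\geq\mu s_0$ almost surely. The exponential supermartingale of a counting process gives $E\exp((1-e^{-1})A_k-R_k)\leq1$. Thus $P(R_k<A_k/2-2\log k)\leq k^{-2}$, and the Borel--Cantelli lemma applies.\qed

\section{Forgetting the old litters}\label{s:forget}

The next two theorems also hold for coalescents that come down from infinity, with $T=0$. That case is much easier, and rests on the same finiteness of the set of ancestors as the results of \cite{EG}.

\begin{theorem}\label{t:forget}
Assume \eqref{A}, or assume that the coalescent comes down from infinity and put $T=0$. Let $t>T$.
\begin{enumerate}
\item[(a)] The map $x\mapsto P_t(x,\cdot)$ is continuous on $\nabla$ in total variation.
\item[(b)] For every $x\in\nabla$, the laws $P_t(x,\cdot)$ and $\pi$ are equivalent.
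\item[(c)] If $\Lambda(\{0\})=0$, then the conditional law of $\omega^t$ given $Z$ is almost surely equivalent to the unconditional law of $\omega^t$.
\end{enumerate}
\end{theorem}
\pf (a) Let $x^m\to x$. By Skorokhod's theorem, we can couple the $x^m$-paintboxes and the $x$-paintbox so that, almost surely, their restrictions to each $[n]$ eventually agree. If the coalescent comes down from infinity, then \eqref{coag} involves only finitely many indices, and (a) follows.

Assume \eqref{A}. Continuity at one time implies continuity at all later times, so we may take $t\leq1$. Fix $s\in(T,t)$, and choose $\alpha$ and $\beta$ with
$$
e^{-s}<\alpha<1/2,\qquad2\alpha<\beta<1.
$$
Apply \eqref{coag} at age $s$, with the same coalescent for all initial states. We obtain $z^m$ with law $P_s(x^m,\cdot)$ and $z$ with law $P_s(x,\cdot)$. They are probability vectors by \eqref{nodust}. They share the \emph{young} entries $v=v(s)$, and their \emph{old} entries are sums of the $w_j=w_j(s)$ over disjoint sets. Since $\sum_{j>n}w_j\to0$, the coupling gives $z^m\to z$ almost surely.

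The function $y\mapsto y^\alpha$ is subadditive, and $\sum_jw_j^\alpha<\infty$ by \eqref{power}. So, for every $m$, at most $k^{2\alpha}\sum_jw_j^\alpha$ old entries exceed $k^{-2}$. Let $i$ be large, and let $k$ be such that $v_i\in J_{k+1}$. By Lemma \ref{l:frozen}, at most $i-1-k^\beta$ young entries exceed $k^{-2}$. As $\beta>2\alpha$, fewer than $i$ entries in all exceed $k^{-2}$. Hence
$$
(k+2)^{-2}<v_i\leq z^m_i\leq k^{-2},
$$
and the same holds for $z_i$. It follows that $|z_i^m/z_i-1|\leq8/k\leq24\sqrt{v_i}$ for all $i$ beyond a random index that does not depend on $m$. Since $\sum v_i\leq1$, dominated convergence gives
$$
\sum_i(z_i^m/z_i-1)^2\to0\quad\text{almost surely}.
$$

Now let the population evolve for the remaining time $t-s$. Condition on the coalescent used for this period, and apply \eqref{coag}, \eqref{power} and Lemma \ref{l:CM}. This gives $\|P_{t-s}(z^m,\cdot)-P_{t-s}(z,\cdot)\|\to0$ almost surely. Taking expectations proves (a).

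(b) We first show that $P_r(x,\cdot)$ has full support for all $r>0$ and all $x$. Then so has $\pi=\pi P_r$. Fix $y\in\nabla$ and $\varepsilon>0$. For $0<\delta\leq1$,
$$
E\sum_jw_j(\delta)=e^{-\mu\delta},\qquad E\sum_jw_j(\delta)^2\leq\lambda_{2,2}\,\delta.
$$
So there are $\delta<r$ and $n$ such that, with positive probability, $w_1(\delta)<\varepsilon$ and $\sum_{j\leq n}w_j(\delta)>1-\varepsilon$. On this event, form disjoint groups among the $n$ largest active blocks greedily, so that for each $i\leq1/\varepsilon$ the $i$th group has mass between $(1-\varepsilon)y_i-\varepsilon$ and $(1-\varepsilon)y_i$. Leave each of the remaining blocks alone. With positive probability, pairwise mergers and freezings produce exactly this grouping before age $r$. The final frequencies are then within $C\varepsilon$ of $y$.

The rest is the argument of Khas'minskii \cite{Khas}. Let $T<s<t$ and let $A$ be a Borel set. The function $f=P_s(\cdot,A)$ is continuous by (a). We have $P_t(x,A)=P_{t-s}f(x)$ and $\pi(A)=\pi(f)$. By full support, each of these vanishes if and only if $f\equiv0$.

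(c) By \eqref{stages} and (b), the conditional law of $Z$ given $\omega^t$ is equivalent to $\pi$. So the joint law of $(\omega^t,Z)$ is equivalent to the product of its marginals.\qed

Theorems \ref{t:recover}, \ref{t:singular} and \ref{t:forget} together are the main result. The eigenvalues of $P_t$ on polynomials are easily found, as in \cite{EK}. Part (a) shows that they govern the convergence in total variation. Put
$$
\kappa_n=n\mu+\sum_{k=2}^n\binom nk\lambda_{n,k},\qquad\phi(x)=\sum_ix_i^2-\frac{\lambda_{2,2}}{\kappa_2},
$$
so that $\kappa_2=\Lambda([0,1))+2\mu$.

\begin{theorem}\label{t:rate}
Under either assumption of Theorem \ref{t:forget}, there is $C_*\in(0,\infty)$ such that, uniformly in $x\in\nabla$,
$$
\lim_{t\to\infty}e^{\kappa_2t}\,\|P_t(x,\cdot)-\pi\|=C_*\,|\phi(x)|.
$$
\end{theorem}
\pf Let $V_n$ be the complex span of the functions that give the probability, under an $x$-paintbox, of a fixed partition of $[n]$. These spaces increase, and their union is an algebra that is dense in $C(\nabla)$. With probability $e^{-\kappa_nt}$ nothing happens to $n$ lineages before age $t$, and otherwise fewer than $n$ remain active. Therefore
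\begin{equation}\label{triangular}
P_tf-e^{-\kappa_nt}f\in V_{n-1}\qquad\text{for }f\in V_n,\ n\geq2.
\end{equation}
Also $V_2$ is spanned by $1$ and $\phi$, we have $P_t\phi=e^{-\kappa_2t}\phi$, and $\kappa_n$ is strictly increasing.

Fix $t_0>T$. By Theorem \ref{t:forget}(a) and the Arzel\`a--Ascoli theorem, $P=P_{t_0}$ is compact on $C(\nabla)$. Suppose that the induced operator on $C(\nabla)/V_2$ has a spectral value $\lambda$ with $|\lambda|>e^{-\kappa_3t_0}$. By compactness there is a nonzero continuous functional $L$ that vanishes on $V_2$ and satisfies $LP=\lambda L$. By \eqref{triangular} and induction, $L$ vanishes on every $V_n$, a contradiction.

So the spectral projection of $P$ for $\{|\lambda|>e^{-\kappa_3t_0}\}$ has range $V_2$. It has the form $f\mapsto\pi(f)+m(f)\phi$, where $m$ is a finite measure with $m(\phi)=1$. Fix $\kappa'\in(\kappa_2,\kappa_3)$. The spectral radius formula gives
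$$
\sup_x\big|P_tf(x)-\pi(f)-e^{-\kappa_2t}m(f)\phi(x)\big|\leq Ce^{-\kappa't}\sup|f|,
$$
first for multiples of $t_0$, and then for all $t$ because each $P_r$ is a contraction. Taking the supremum over real $f$ with $|f|\leq1$ proves the theorem, with $C_*=|m|(\nabla)/2$.\qed

The two sides of the horizon also show what one population reveals about the model.

\begin{theorem}\label{t:kakutani}
Let $\Lambda$ and $\Lambda'$ satisfy \eqref{A} with $c=1$. Let $\pi$ and $\pi'$ be the stationary laws for $(\Lambda,\mu)$ and $(\Lambda',\mu')$, and put
$$
\mathcal H=\int_{(0,1)}x^{-2}\big(\sqrt{d\Lambda}-\sqrt{d\Lambda'}\big)^2.
$$
Then $\pi\perp\pi'$ if and only if $\mu\neq\mu'$ or $\mathcal H=\infty$. Moreover, $\pi\ll\pi'$ if and only if $\mu=\mu'$, $\Lambda\ll\Lambda'$ and $\mathcal H<\infty$.
\end{theorem}
\pf Absolute continuity and non-singularity are both preserved when the same Markov kernel is applied to two laws. The map $\Psi$ takes $\pi$ and $\pi'$ to the laws of $(\mu,\omega_T)$ in the two models. So Proposition \ref{p:poisson} shows that $\mu=\mu'$ and $\mathcal H<\infty$ are necessary for non-singularity, and that $\Lambda\ll\Lambda'$ is also necessary for $\pi\ll\pi'$.

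Conversely, let $\mu=\mu'$ and fix $x$. The laws $P_1(x,\cdot)$ in the two models are the images of the two laws of $\omega_1$ under the same kernel. Since $1>T$, they are equivalent to $\pi$ and $\pi'$ by Theorem \ref{t:forget}. Apply Proposition \ref{p:poisson} again.\qed

For example, take equal mutation rates. The density $(1-x)^{b-1}$ gives a law equivalent to that of the Bolthausen--Sznitman population, for every $b>0$. The density $1+x^\gamma$ gives a singular law exactly when $\gamma\leq1/2$. Every purely atomic $\Lambda$ satisfying \eqref{A} gives a singular law, however closely it approximates Lebesgue measure.

\section{Populations that never forget}\label{s:other}

The first part of the last theorem concerns the populations of \cite{Lageras}. The second shows that absence of dust does not guarantee a finite horizon. Let $\mathcal L$ be the complete metric space of finite measures on $(0,1)$ with the total variation distance.

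\begin{theorem}\label{t:other}
Fix $\mu>0$.
\begin{enumerate}
\item[(a)] If the coalescent has dust, there is $x\in\nabla$ such that $P_t(x,\cdot)\perp\pi$ for all $t$.
\item[(b)] For every $\Lambda$ in a dense $G_\delta$ subset of $\mathcal L$, the coalescent has no dust, the whole of $\omega$ is almost surely a function of $Z$, and for each $t$ we have $P_t(x,\cdot)\perp\pi$ for $\pi$-almost every $x$.
\end{enumerate}
\end{theorem}
\pf (a) Choose $k_j\geq1$ with $E\sum_{i>k_j}Z_i\leq8^{-j}$. Then $2^j\sum_{i>k_j}z_i\to0$ for $\pi$-almost every $z$. Let $x$ have $2k_j$ entries equal to $2^{-j}/(2k_j)$, for each $j\geq1$. Then $\sum_{i>k_j}x_i\geq2^{-j-1}$.

The individuals that have neither mutated nor taken part in a litter by age $t$ have frequency $S=e^{-\mu t}\prod_{\tau_i\leq t}(1-X_i)$. This is positive because there is dust. A fraction $x_i$ of them receive colour $i$. So the present frequencies $z$ satisfy $z_i\geq Sx_i$, and $2^j\sum_{i>k_j}z_i\geq S/2$ for all $j$.

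(b) Take a countable family of nonnegative continuous functions $f$ with compact support in $(0,\infty)\times(0,1)$, such that the variables $Y_f=\exp(-\sum_if(\tau_i,X_i))$ determine $\omega$. Let $\Pi_n$ be the partition of $[n]$ into families, and put
$$
e_{n,f}(\Lambda)=\min_g E\,|Y_f-g(\Pi_n)|,
$$
where $g$ ranges over functions with values in $[0,1]$.

This is continuous in $\Lambda$. Indeed, couple the models for $\Lambda$ and $\Lambda'$ so that they share the clocks and the litters coming from $\Lambda\wedge\Lambda'$. An unshared litter affects $(Y_f,\Pi_n)$ only if it lies in the support of $f$, or if it involves two members of $[n]$ before their $n$ clocks have all rung. The expected number of such litters is at most $C_{n,f}\|\Lambda-\Lambda'\|$.

Hence each set $\{\Lambda:\inf_ne_{n,f}(\Lambda)<1/j\}$ is open. By Theorem \ref{t:recover} and martingale convergence, it contains every $\Lambda$ that satisfies \eqref{A} with $(\log2)/c$ larger than all ages in the support of $f$. Such measures are dense, since any $\Lambda$ can be replaced on $(0,\varepsilon)$ by $c$ times Lebesgue measure. For the same reason, the open sets $\{\Lambda:\int x^{-1}\Lambda(dx)>j\}$ are dense. By Baire's theorem, the intersection of all these sets is a dense $G_\delta$.

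For $\Lambda$ in the intersection there is no dust, and $\omega$ is almost surely a function of the partition of $\N$ into families. Given $Z$, that partition is independent of $\omega$. So $\omega$ is almost surely a function of $Z$. The singularity follows as in Theorem \ref{t:singular}(a).\qed

These results cover every beta$(a,b)$ measure. For $a<1$ the coalescent comes down from infinity \cite{Schweinsberg}, and the horizon is $0$. For $a=1$ the horizon is $(\log2)/b$. For $a>1$ there is dust, and some initial states are never forgotten.

\begin{remark}
Theorem \ref{t:recover} concerns the whole population. By martingale convergence, the conditional law of the young litters given a sample of size $n$ concentrates on their true values as $n\to\infty$, but we give no rate. Nor do we have a criterion for convergence in total variation that covers every $\Lambda$. Theorem \ref{t:rate} shows that coming down from infinity is not necessary, and Theorem \ref{t:other} shows that absence of dust is necessary but not sufficient.
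\end{remark}

\end{document}
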